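\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[One solution determines the stochastic heat flow]{One solution determines
the critical two-dimensional stochastic heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the critical two-dimensional stochastic heat flow are singular
measures, and their randomness is a black noise. The noise therefore cannot be
read off from an equation. We prove that it is nevertheless determined by one
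realization of one solution, for every coupling parameter and every bounded,
nonnegative, nonzero initial condition. The result is local: the restriction of
the solution to a space-time cylinder determines the flow killed on leaving that
cylinder. The reconstruction uses neither the coupling parameter nor the initial
condition. The proof combines an energy estimate for ratios of solutions with a
law of large numbers over the velocity of the polymer.
\end{abstract}

\maketitle

\section{Introduction}

The stochastic heat equation
\begin{equation}\label{she}
\partial_tu=\tfrac12\Delta u+\xi u,
\end{equation}
where $\xi$ is a space-time white noise, describes the partition function of a
directed polymer in a random medium. Its logarithm solves the KPZ equation of
interface growth. In one space dimension, a positive solution carries all the
information about the medium: the martingale part of $u$, divided by $u$, is
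$\xi$. One solution thus determines the solutions with all other initial times
and initial conditions.

Dimension two is critical for \eqref{she}. The noise has to be mollified, and its
strength has to vanish logarithmically. Bertini and Cancrini \cite{BC} found a
critical window for the strength, indexed by $\vartheta\in\R$, and higher moments
in this window were obtained in \cite{CSZm,GQT}. Caravenna, Sun and Zygouras
\cite{CSZ} constructed the limit, the critical two-dimensional stochastic heat
flow. It is a family of random measures $Z_{s,t}(\dd x,\dd y)$ which plays the
role of the fundamental solution. Clark and Mian \cite{CM} proved its
Chapman--Kolmogorov property and constructed the polymer measure. Tsai \cite{T}
characterized the flow by this property, continuity, independence of increments
and four moments. Strict positivity was proved in \cite{CT,N2}. Recent work
treats small-scale fluctuations \cite{GT2}, universality \cite{DHP} and the
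critical KPZ process \cite{KPZ}.

The one-dimensional argument has no direct counterpart here. A solution
$u_t(\dd y)=\int\varphi(x)Z_{0,t}(\dd x,\dd y)$ is singular with respect to the
Lebesgue measure \cite{CSZs}, so one cannot divide by it. There is also no white
noise to recover. The flow is a black noise, and it becomes independent of the
disorder used in its construction \cite{CD,GT}. The medium is the family
$(Z_{s,t})$ itself. The closest results on the dynamics of a single solution are
those of Nakashima \cite{N1} and Chen \cite{Ch}, who describe its martingale part
and its quadratic variation. To our knowledge, it has remained open whether one
solution determines the flow. This does not follow formally from linearity,
positivity and independence of increments. Transport by an incompressible
velocity that is white in time has these three properties, and its constant
solution contains no information.

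In this paper we answer the question affirmatively. For every $\vartheta$ and
every bounded $\varphi\geq0$ which is not zero almost everywhere, we prove that
\[
\sigma(u_\tau:s\leq\tau\leq t)=\sigma(u_s)\vee\sigma(Z_{a,b}:s\leq a<b\leq t)
\]
up to null sets (Theorem \ref{thm:global}). In particular, one solution generates
the whole filtration of the black noise. It follows that, in Tsai's
characterization, the third and fourth moments can be replaced by the law of a
single solution (Corollary \ref{cor}). For comparison, the characterization of
the directed landscape by Dauvergne and Zhang \cite{DZ} uses the KPZ fixed point
started from all initial conditions. We also prove a local result: for any open
set $D$, the restriction of $u$ to $[s,t]\times D$ determines the flow killed
outside $D$ (Theorem \ref{thm:local}).

The proof has two steps. First, we multiply $u_s$ by a function and recover the
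subsequent evolution from $u$ by an explicit recursion. The recursion discretizes
the diffusion with drift $\nabla\log u$, which Delarue and Diel \cite{DD}
constructed in one dimension. Its error is controlled by a discrete form of the
relative entropy identity for ratios of solutions of a linear equation
\cite{MMP}. Second, we show that the Lebesgue measure can be approximated in
$H^{-1}$ by such reweightings of the singular measure $u_s$. To do so we send the
polymer far away and back, and average over its velocity. Averaging one
realization over a parameter in which the data decorrelate is a known technique
in random inverse scattering, where the parameter is the frequency
\cite{LPS,LHL}. Here the correlation decays like the inverse logarithm of the
relative velocity.

Section 2 lists the known properties of the flow that we use and proves some
kernel estimates. Section 3 treats measurements in the whole plane, and Section 4
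treats measurements in a subdomain. Section 5 contains concluding remarks.

\section{Preliminaries}

This section fixes the notation and collects the facts on which the proofs rest.

\subsection{Heat kernels and measures}

Let $p_t(x)=(2\pi t)^{-1}e^{-|x|^2/2t}$ on $\R^2$, and let $P_t$ be convolution
with $p_t$. We write $\mu(g)$ or $\langle\mu,g\rangle$ for an integral, and
identify a function $f$ with the measure $f\,\dd x$. For two points $x,x'$ we put
$\bar x=(x+x')/2$. Define
\[
\omega(x)=e^{-|x|},\qquad \ell(x)=1+\int_0^1p_a(x)\dd a,\qquad L(a)=\log(2+1/a),
\]
\[
W(x,x')=\omega(x)\omega(x')\ell(x-x').
\]
The function $\ell(x)$ is comparable to $L(|x|)$. On $\R^4$, the letter $\ell$
stands for $\ell(x-x')$. If $\mu$ is a compactly supported signed measure with
$\langle|\mu|\otimes|\mu|,\ell\rangle<\infty$, we say that it has finite energy
and set
\[
\|\mu\|_{-1}^2=\langle\mu\otimes\mu,\ell-1\rangle
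=\int_0^1\|P_{a/2}\mu\|_{L^2}^2\,\dd a.
\]
By Plancherel's theorem, this norm is equivalent to that of $H^{-1}(\R^2)$.

All times of the flow lie in $[0,T]$, where $T\geq1$ is arbitrary. The constants
in $\lesssim$ may depend on $T$, $\vartheta$, a small exponent $\delta>0$, and the
functions and sets which are fixed in a statement. For bounded $a>0$ we have
\begin{equation}\label{elem}
e^{2|x|}p_a(x)\lesssim p_{2a}(x),\qquad P_a\ell\lesssim\min\{\ell,L(a)\},\qquad
\int_0^ap_b\,\dd b\lesssim\ell.
\end{equation}

\subsection{The stochastic heat flow}

Fix $\vartheta\in\R$. The flow is a family $Z_{s,t}(\dd x,\dd y)$, $s<t$, of
random nonnegative Radon measures on $\R^2\times\R^2$. We write $Z_{s,t}(f,g)$
for the integral of $f(x)g(y)$. Let $\F_{s,t}$ be generated by $Z_{a,b}$ for
$s\leq a<b\leq t$, and let $\F_s=\F_{0,s}$. All $\sigma$-fields are completed. We
use the following properties.

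\medskip
{\bf (P1)} The map $(s,t)\mapsto Z_{s,t}$ is vaguely continuous, and $\F_s$ is
independent of $\F_{s,t}$.

{\bf (P2)} For $r<s<t$ and $f,g\in C_c(\R^2)$, as $\varepsilon\to0$,
\[
\int f(x)Z_{r,s}(\dd x,\dd y)\,p_\varepsilon(y-x')\,Z_{s,t}(\dd x',\dd y')g(y')
\to Z_{r,t}(f,g)\quad\text{in probability}.
\]

{\bf (P3)} The measure $\E Z_{s,s+t}$ has density $p_t(y-x)$. The measure
$\E[Z_{s,s+t}\otimes Z_{s,s+t}]$ has density
\[
Q_t(x,x';y,y')=p_t(y-x)p_t(y'-x')+K_t(x,x';y,y'),
\]
where, with the abbreviation $a'=t-a-c$,
\begin{equation}\label{K}
K_t(x,x';y,y')=p_{t/2}(\bar y-\bar x)\iint_{\substack{a,c>0\\ a+c<t}}
p_{2a}(x-x')\,G(c)\,p_{2a'}(y-y')\,\dd a\,\dd c .
\end{equation}
The symmetric kernels $Q_t$ form a semigroup. The function $G$ depends on
$\vartheta$ and satisfies $0\leq G(c)\lesssim c^{-1}L(c)^{-2}$ on $(0,T]$.

{\bf (P4)} The law of $Z$ is invariant under translations of time and space. If
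$B_\varepsilon$ is a disc of radius $\varepsilon\leq1$, then for every
$\delta>0$
\[
\E\big[Z_{0,T}(1,\one_{B_\varepsilon})^3\big]\lesssim\varepsilon^{6-\delta}.
\]

For (P1) and (P2) see \cite{CM,T} and the summary in \cite[Section 2.1]{GT2}. For
(P3) and translation invariance see \cite{CSZ,GQT,T}; the bound on $G$ is in
\cite{CSZd}. The estimate in (P4) is a weak form of a theorem of Liu and Zygouras
\cite{LZ}, by which this moment is
$\varepsilon^6(\log\frac1\varepsilon)^{3+o(1)}$. The moment kernels are
symmetric, so it does not matter at which end the disc is placed.

The bound on $G$ gives, for $\sigma\leq T$,
\begin{equation}\label{G}
\int_0^\sigma G(c)\dd c\lesssim\frac1{L(\sigma)},\qquad
\int_0^\sigma G(c)L(\sigma-c)\dd c\lesssim1.
\end{equation}
For the second estimate, split the integral at $\sigma/2$. Use the first estimate
on the left half and $\int_0^\sigma L\lesssim\sigma L(\sigma)$ on the right half.

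\begin{lemma}\label{lem:kernel}
For $0\leq t,t'\leq T$ we have
\begin{equation}\label{QW}
(P_t\otimes P_{t'})W\lesssim W,\qquad Q_tW\lesssim W,\qquad Q_t\ell\lesssim\ell.
\end{equation}
If $t>0$ and $|\Phi|\leq W$, then $Q_t\Phi$ is continuous off the diagonal, and
every $\mu$ of finite energy satisfies
\begin{equation}\label{Hm1}
|\langle\mu\otimes\mu,Q_t\Phi\rangle|\leq C_t\|\mu\|_{-1}^2.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $\omega(x+z)\leq e^{|z|}\omega(x)$ and \eqref{elem}.
Note that $2|\bar x|\leq|x|+|x'|\leq2|\bar x|+|x-x'|$. Integrating \eqref{K} in
the variables $\bar y$ and $y-y'$, and using \eqref{elem} and \eqref{G}, we get
\[
K_tW(x,x')\lesssim e^{-2|\bar x|}\iint p_{2a}(x-x')G(c)L(a')\,\dd a\,\dd c
\lesssim e^{-2|\bar x|}\int_0^Tp_{2a}(x-x')\dd a\lesssim W(x,x').
\]
This proves the second bound. The same computation without the exponential
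weights proves the third.

Since $p_a(z-x)p_a(z-x')=p_{a/2}(z-\bar x)p_{2a}(x-x')$, we can write
\[
K_t\Phi(x,x')=\int_0^t\!\!\int p_a(z-x)p_a(z-x')\Psi_a(z)\,\dd z\,\dd a,
\]
\[
\Psi_a(z)=\int_0^{t-a}G(c)\iint p_{(t-a)/2}(\bar y-z)p_{2a'}(y-y')\Phi(y,y')
\,\dd y\,\dd y'\,\dd c.
\]
By \eqref{G}, $|\Psi_a|\lesssim1$. This gives the continuity, and also
\[
|\langle\mu\otimes\mu,Q_t\Phi\rangle|\lesssim
\|W\|_{L^2}\|P_t\mu\|_{L^2}^2+\int_0^t\|P_a\mu\|_{L^2}^2\dd a
\leq C_t\|\mu\|_{-1}^2.\qedhere
\]
\end{proof}

The observed solution is always of the following form.

\medskip
{\bf Assumption A:} The function $\varphi\geq0$ is bounded, Borel, and not zero
almost everywhere. We set $u_0=\varphi$ and
$u_t(\dd y)=\int\varphi(x)Z_{0,t}(\dd x,\dd y)$ for $t>0$.

\section{Measurements in the whole plane}

In this section $u$ is observed on $[s,t]\times\R^2$. We first let the flow act
on random singular measures. We then carry out the two steps described in the
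introduction and combine them.

\subsection{The direct problem}

\begin{definition}
The space $\M_s$ consists of the $\F_s$-measurable random signed Radon measures
$\mu$ on $\R^2$ such that
$\E[|\mu|\otimes|\mu|]\leq C\ell(x-x')\dd x\,\dd x'$ for some constant $C$.
\end{definition}

This space contains the bounded functions and is stable under multiplication by
them.

\begin{lemma}\label{lem:direct}
For $\mu\in\M_s$ and $t>s$ there is a measure $\mu Z_{s,t}\in\M_t$ such that
\[
\mu Z_{s,t}(g)=\lim_{\varepsilon\to0}Z_{s,t}(P_\varepsilon\mu,g)
\quad\text{in }L^2,\qquad g\in C_c(\R^2).
\]
The map $\mu\mapsto\mu Z_{s,t}$ is linear and preserves positivity, and
$fZ_{s,t}(g)=Z_{s,t}(f,g)$ for bounded $f$. For $\mu,\nu\in\M_s$ and $t'>t$,
\begin{align}
\E[\mu Z_{s,t}\mid\F_s]&=P_{t-s}\mu,\label{m1}\\
\E[\mu Z_{s,t}\otimes\nu Z_{s,t}\mid\F_s]&=(\mu\otimes\nu)Q_{t-s},\label{m2}\\
(\mu Z_{s,t})Z_{t,t'}&=\mu Z_{s,t'}.\label{flow}
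\end{align}
\end{lemma}

\begin{proof}
Let $g,g'\in C_c(\R^2)$ and $H=Q_{t-s}(g\otimes g')$. By (P1) and (P3),
\[
\E[Z_{s,t}(P_\varepsilon\mu,g)Z_{s,t}(P_{\varepsilon'}\nu,g')\mid\F_s]
=\langle\mu\otimes\nu,(P_\varepsilon\otimes P_{\varepsilon'})H\rangle.
\]
By Lemma \ref{lem:kernel}, the integrand is bounded by $CW$ and tends to $H$ off
the diagonal as $\varepsilon,\varepsilon'\to0$. Since $W\ell$ is integrable, the
right side tends to $\langle\mu\otimes\nu,H\rangle$ in $L^1$. Taking $\nu=\mu$
and $g'=g$ shows that the limit in the statement exists. For $\mu=f$ we may also
take $\varepsilon'=0$, which identifies the limit with $Z_{s,t}(f,g)$.

If $\mu\geq0$, the limit is positive and linear in $g$. Restricting $g$ to a
countable dense family and applying the Riesz theorem gives a random measure.
The general case follows by linearity, and $|\mu Z_{s,t}|\leq|\mu|Z_{s,t}$.
Passing to the limit gives \eqref{m1} and \eqref{m2}. Then
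$Q_{t-s}\ell\lesssim\ell$ shows that $\mu Z_{s,t}\in\M_t$.

Test both sides of \eqref{flow} with $g$. By \eqref{m2} and the semigroup
property, both have the second moment
\[
\mathcal N(\mu)^2=\E\langle\mu\otimes\mu,Q_{t'-s}(g\otimes g)\rangle.
\]
By (P2), they agree when $\mu=\sum_i\zeta_if_i$ is a finite sum with
$f_i\in C_c(\R^2)$ and $\zeta_i$ bounded and $\F_s$-measurable. These sums are
dense in $\M_s$ for the seminorm $\mathcal N$. Indeed, by the dominated
convergence used above, $\mu$ is approximated by $P_\varepsilon\mu$ cut off to a
large disc. This random function is square integrable in all variables, and
$\mathcal N(f)^2\lesssim\E\|f\|_{L^2}^2$ for random functions $f$. Hence
\eqref{flow} holds.
\end{proof}

By a monotone class argument, \eqref{m1} and \eqref{m2} may be integrated against
$\F_s$-measurable random test functions, provided that the integrals converge
absolutely. By \eqref{flow}, $u_t=u_sZ_{s,t}$. The next lemma is the only place
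where (P4) is needed.

\begin{lemma}\label{lem:third}
For $0\leq t\leq T$, $0<a\leq4$ and $\delta>0$,
\[
\E\int\big(P_a(\omega u_t)\big)^2\dd u_t\lesssim a^{-\delta}.
\]
\end{lemma}

\begin{proof}
By monotonicity we may take $\varphi=1$. For $0<t<T$, the formula
$u_T=u_{T-t}Z_{T-t,T}$ and $\E P_\varepsilon u_{T-t}=1$ give
$\E[u_T\mid\F_{T-t,T}]=1Z_{T-t,T}$. This measure has the law of $u_t$. Let
$S_i=\sqrt a\,(i+[0,1)^2)$ for $i\in\mathbb Z^2$. Jensen's inequality and (P4)
give $\E u_t(S_i)^3\lesssim a^{3-\delta}$, uniformly in $i$ and $t\in[0,T]$.

For $x\in S_i$ and $x'\in S_j$ we have
$p_a(x-x')\omega(x')\lesssim a^{-1}e^{-|i-j|}\omega(\sqrt a\,j)$. By H\"older's
and Young's inequalities, the expectation in the statement is at most a constant
times
\[
a^{1-\delta}\sum_i\Big(\sum_je^{-|i-j|}\omega(\sqrt a\,j)\Big)^2
\lesssim a^{1-\delta}\sum_j\omega(\sqrt a\,j)^2\lesssim a^{-\delta}.\qedhere
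\]
\end{proof}

\subsection{Reweighted solutions}

Fix $0\leq s<t\leq T$ and $\rho\in C_c(\R^2)$. Let $h=(t-s)/N\leq1$, $t_n=s+nh$
and $u^n=u_{t_n}$. Let $\chi_1,\dots,\chi_N$ be Borel functions with values in
$[0,1]$. We want to recover the measures
\begin{equation}\label{v}
v^0=\rho u_s,\qquad v^{n+1}=\chi_{n+1}\cdot(v^nZ_{t_n,t_{n+1}}).
\end{equation}
If all $\chi_n$ equal $1$, then $v^N=(\rho u_s)Z_{s,t}$. Define functions $r_n$
and $q_n$ by
\begin{equation}\label{scheme}
r_0=\rho,\qquad q_n=\frac{P_h(r_nu^n)}{P_hu^n},\qquad r_{n+1}=\chi_{n+1}q_n,
\end{equation}
with the convention $0/0=0$. They depend only on the observed solution.

The recursion has a probabilistic meaning. Consider the Markov chain which runs
backward in time from $X_N=y$, and moves from $X_{n+1}=z$ to $X_n$ with the law
$p_h(z-x)u^n(\dd x)/P_hu^n(z)$. Then $r_N(y)$ is the mean of
$\rho(X_0)\prod_n\chi_n(X_n)$. The next lemma says that this chain approximates
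the polymer.

\begin{lemma}\label{lem:ratio}
For $g\in C_c(\R^2)$ and $\delta\in(0,\frac12)$,
\[
\E\big|v^N(g)-u_t(r_Ng)\big|^2\lesssim h^{\frac12-\delta},
\]
uniformly in $N$ and $\chi_1,\dots,\chi_N$.
\end{lemma}

\begin{proof}
We may assume $|\rho|\leq1$. By induction, $|r_n|\leq1$, $|q_n|\leq1$ and
$|v^n|\leq u^n$.

\emph{Step 1: the energy estimate.} Define $d_n\geq0$ and $E_n$ by
\[
d_n(x)^2=\int p_h(y-x)|r_n(x)-q_n(y)|^2\dd y,\qquad E_n=\E\int d_n^2\,\dd u^n.
\]
Expanding the square and using the definition of $q_n$, we find
\[
\int d_n^2\,\dd u^n+\int q_n^2\,P_hu^n\,\dd y=\int r_n^2\,\dd u^n.
\]
The function $r_{n+1}$ is $\F_{t_n}$-measurable, so \eqref{m1} gives
$\E u^{n+1}(r_{n+1}^2)\leq\E\int q_n^2P_hu^n\dd y$. Summing over $n$, we obtain
\begin{equation}\label{energy}
\sum_{n<N}E_n\leq\E u_s(\rho^2)\lesssim1.
\end{equation}

\emph{Step 2: propagation of the error.} Let $w^n=v^n-r_nu^n$. Then $w^0=0$ and
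$|w^n|\leq2u^n$. Put
\begin{equation}\label{H}
H_N=g\otimes g,\qquad \widetilde H_n=(\chi_n\otimes\chi_n)H_n,\qquad
H_n=Q_h\widetilde H_{n+1}.
\end{equation}
By \eqref{QW}, $|H_n|\leq Q_{t-t_n}(|g|\otimes|g|)\lesssim W$ almost everywhere.
Let $e_n=\E\langle w^n\otimes w^n,H_n\rangle$. Then $e_0=0$, and $e_N$ is the
quantity to be estimated.

We have $w^{n+1}=\chi_{n+1}\cdot(v^nZ_{t_n,t_{n+1}}-q_nu^{n+1})$. Therefore
\eqref{m2} gives
\[
e_{n+1}=\E\int\lambda_y(\dd x)\lambda_{y'}(\dd x')\,Q_h(x,x';y,y')\,
\widetilde H_{n+1}(y,y')\,\dd y\,\dd y',
\]
where
\[
\lambda_y=v^n-q_n(y)u^n=w^n+(r_n-q_n(y))u^n.
\]
The same expression with $\lambda_y$ and $\lambda_{y'}$ replaced by $w^n$ equals
$e_n$. By the choice of $q_n$,
\[
\int p_h(y-x)\lambda_y(\dd x)=\int p_h(y-x)w^n(\dd x).
\]
Hence the part $p_h\otimes p_h$ of $Q_h$ does not contribute to $e_{n+1}-e_n$.
Since $|\lambda_y|\leq2u^n$, we also have
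\[
|\lambda_y\otimes\lambda_{y'}-w^n\otimes w^n|\leq
2\big(|r_n(x)-q_n(y)|+|r_n(x')-q_n(y')|\big)\,u^n\otimes u^n.
\]
The kernels $K_h$ and $W$ are invariant under the exchange of primed and unprimed
variables. It follows that
\begin{equation}\label{incr}
e_{n+1}-e_n\lesssim\E\int|r_n(x)-q_n(y)|\,K_h(x,x';y,y')\,\omega(y)\ell(y-y')\,
\dd y'\dd y\,u^n(\dd x')u^n(\dd x).
\end{equation}

\emph{Step 3: the interaction term.} Insert \eqref{K} into \eqref{incr}, with
$a'=h-a-c$. The function $p_{2a'}\ell$ is a mixture of kernels $p_\sigma$ with
$\sigma\leq2h$, and its total mass is $O(L(a'))$. Moreover
$p_{h/2+\sigma/4}\leq2p_h$ for such $\sigma$. Writing $z=y-y'$, we bound the
integral in $y'$ by
\[
\int p_{h/2}(y-\bar x-z/2)\,p_{2a'}(z)\ell(z)\,\dd z\lesssim L(a')\,p_h(y-\bar x).
\]
For the integral in $y$ we use the identity
\[
p_h(y-\bar x)^2=e^{|x-x'|^2/4h}\,p_h(y-x)\,p_h(y-x').
\]
Together with the Cauchy--Schwarz inequality and $P_h(\omega^2)\lesssim\omega^2$,
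it gives
\[
\int|r_n(x)-q_n(y)|\,p_h(y-\bar x)\,\omega(y)\,\dd y
\lesssim e^{|x-x'|^2/8h}\,d_n(x)\,\omega(x').
\]
Finally, $e^{|z|^2/8h}p_{2a}(z)\leq2p_{4a}(z)$ for $a\leq h$. Thus
\[
e_{n+1}-e_n\lesssim\iint_{a+c<h}G(c)L(h-a-c)\,
\E\Big[\int d_n\,P_{4a}(\omega u^n)\,\dd u^n\Big]\dd a\,\dd c.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:third}, the expectation is
$O(E_n^{1/2}a^{-\delta})$. By \eqref{G}, the integral in $c$ is bounded. So
$e_{n+1}-e_n\lesssim h^{1-\delta}E_n^{1/2}$, and \eqref{energy} yields
\[
e_N\lesssim h^{1-\delta}\sum_{n<N}E_n^{1/2}\lesssim h^{1-\delta}N^{1/2}
\lesssim h^{\frac12-\delta}.\qedhere
\]
\end{proof}

\subsection{Averaging over velocities}

Lemma \ref{lem:ratio} applies only to initial measures which have a density with
respect to $u_s$, and such measures are singular. We now show that they suffice.
Weak approximation of the Lebesgue measure would not be enough, because the
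continuity estimate \eqref{Hm1} requires the $H^{-1}$ norm.

For $b,b'\in\R^2$, define the tilted kernel
\[
Q_\tau^{b,b'}(x,x';y,y')=e^{b\cdot(y-x)+b'\cdot(y'-x')-\tau(|b|^2+|b'|^2)/2}\,
Q_\tau(x,x';y,y').
\]

\begin{lemma}\label{lem:tilt}
For $0<\tau\leq T$ we have
\[
Q^{b,b'}_\tau(x,x';y,y')=p_\tau(y-x-\tau b)\,p_\tau(y'-x'-\tau b')
+K_\tau^{b,b'}(x,x';y,y'),
\]
where the norm of $K_\tau^{b,b'}$ as an operator on $L^2(\R^4)$ satisfies
\[
\|K_\tau^{b,b'}\|\lesssim\frac1{\log(2+|b-b'|)}.
\]
\end{lemma}

\begin{proof}
We use the identity $e^{k\cdot z-\sigma|k|^2/2}p_\sigma(z)=p_\sigma(z-\sigma k)$.
It gives the first term at once. Let $\beta=b-b'$. Then
\[
b\cdot y+b'\cdot y'=2\bar b\cdot\bar y+\tfrac12\beta\cdot(y-y'),\qquad
\tfrac12(|b|^2+|b'|^2)=|\bar b|^2+\tfrac14|\beta|^2.
\]
Applying the identity to the three heat kernels in \eqref{K}, we obtain
\[
K_\tau^{b,b'}=p_{\tau/2}(\bar y-\bar x-\tau\bar b)\iint
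p_{2a}(x-x'+a\beta)\,G(c)e^{-c|\beta|^2/4}\,p_{2a'}(y-y'-a'\beta)\,\dd a\,\dd c.
\]
The first factor acts as a contraction in the midpoint variable. In the
difference variable, the integrand is an operator of rank one. Since
$\|p_{2a}\|_{L^2}=(8\pi a)^{-1/2}$ and $\int_0^{\tau-c}(aa')^{-1/2}\dd a=\pi$,
\[
\|K_\tau^{b,b'}\|\leq\frac18\int_0^\tau G(c)e^{-c|\beta|^2/4}\dd c.
\]
Split this integral at $c=\min\{\tau,1/|\beta|\}$ and use \eqref{G}.
\end{proof}

Let $0\leq f\in C_c(\R^2)$, and let $F_0$ be a compact neighborhood of its
support. We fix a sequence $\mathcal C$ which is uniformly dense in the set of
nonnegative continuous functions supported in $F_0$.

\begin{lemma}\label{lem:dense}
For every $s>0$, almost surely
\[
\inf_{\rho\in\mathcal C}\|\rho u_s-f\|_{-1}=0.
\]
\end{lemma}

\begin{proof}
Let $\tau=s/2$, and choose a disc $B$ with $\int_B\varphi>0$. The function
$m=P_\tau(\one_BP_\tau(\one_B\varphi))$ is continuous and strictly positive. For
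$b\in\R^2$ put
\[
f_0^b(x)=e^{-b\cdot x}\one_B(x),\qquad
f_1^b(z)=e^{2b\cdot z-\tau|b|^2}\one_B(z-\tau b),\qquad
f_2^b(y)=e^{-b\cdot y}\frac{f(y)}{m(y)},
\]
and define
\[
\nu_b=f_1^b\cdot\big((f_0^b\varphi)Z_{0,\tau}\big),\qquad
\mu_b=f_2^b\cdot(\nu_bZ_{\tau,s}).
\]
The measure $\mu_b$ selects polymers which travel with velocity $b$ until time
$\tau$ and return with velocity $-b$. The three multipliers are bounded, so Lemma
\ref{lem:direct} gives
\begin{equation}\label{dom}
0\leq\mu_b\leq C_b\,\one_{{\rm supp}f}\,u_s.
\end{equation}

The product of the three exponentials is
\[
e^{b\cdot(z-x)-\tau|b|^2/2}\;e^{-b\cdot(y-z)-\tau|b|^2/2}.
\]
By \eqref{m1}, the density of $\E\mu_b$ is therefore
\[
\frac{f(y)}{m(y)}\iint\one_B(x)\varphi(x)\,p_\tau(z-x-\tau b)\,\one_B(z-\tau b)\,
p_\tau(y-z+\tau b)\,\dd x\,\dd z=f(y).
\]
By \eqref{m2}, the density of $\E[\mu_b\otimes\mu_{b'}]$ is
\[
\Big(\frac fm\Big)^{\otimes2}\cdot\Big[\Big((\one_{B+\tau b}\otimes
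\one_{B+\tau b'})\cdot\big((\one_B\varphi)^{\otimes2}Q_\tau^{b,b'}\big)\Big)
Q_\tau^{-b,-b'}\Big].
\]
Decompose both kernels as in Lemma \ref{lem:tilt}. The term without a factor $K$
is $f\otimes f$. The shifted heat kernels are contractions, so the other three
terms have $L^2$ norm $O(1/\log(2+|b-b'|))$. They are supported in
$F_0\times F_0$, where $\ell$ is square integrable. Consequently
\[
\big|\E\langle(\mu_b-f)\otimes(\mu_{b'}-f),\ell-1\rangle\big|
\lesssim\frac1{\log(2+|b-b'|)}.
\]
For the velocities $b_j=(2^j,0)$ this gives
\[
\E\Big\|\frac1J\sum_{j=1}^J\mu_{b_j}-f\Big\|_{-1}^2
\lesssim\frac1{J^2}\Big(J+\sum_{i<j\leq J}\frac1j\Big)\lesssim\frac1J.
\]

Along $J=n^2$ the averages thus converge to $f$ almost surely. By \eqref{dom},
each average has a bounded nonnegative density with respect to $u_s$, which
vanishes outside the support of $f$. This density is the $u_s$-almost everywhere
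limit of a bounded sequence in $\mathcal C$. Since $\one_{F_0}u_s$ has finite
energy, the corresponding measures converge in $\|\cdot\|_{-1}$ by dominated
convergence.
\end{proof}

In particular, $u_s$ has full support almost surely. This gives another proof of
the positivity of the mass of discs established in \cite{CT,N2}.

\subsection{The inverse problem}

For $j\geq1$, let $\rho_j$ be the first member of $\mathcal C$ such that
\begin{equation}\label{select}
\|\rho_ju_s-f\|_{-1}<1/j.
\end{equation}
It exists almost surely by Lemma \ref{lem:dense}, and it is a measurable function
of $\one_{F_0}u_s$. Expressions which contain $\rho_j$ are defined separately on
the countably many events $\{\rho_j=\rho\}\in\F_s$.

\begin{theorem}\label{thm:global}
Let $\vartheta\in\R$, and let $u$ satisfy Assumption A. For $0\leq s<t$,
\begin{equation}\label{sigma}
\sigma(u_\tau:s\leq\tau\leq t)=\sigma(u_s)\vee\F_{s,t}.
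\end{equation}
In particular, $(u_\tau)_{\tau\leq t}$ generates $\F_t$. Moreover, let $s>0$ and
$f,g\in C_c(\R^2)$ with $f\geq0$. Let $r_N^j$ be given by \eqref{scheme} with
$\rho=\rho_j$ and $\chi_n=1$. Then
\begin{equation}\label{formula}
Z_{s,t}(f,g)=\lim_{j\to\infty}\lim_{N\to\infty}u_t(r_N^j\,g)
\quad\text{in probability}.
\end{equation}
The rule on the right side involves neither $\vartheta$ nor $\varphi$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:ratio}, applied to each $\rho\in\mathcal C$, shows that the inner
limit is $(\rho_ju_s)Z_{s,t}(g)$. By \eqref{m2}, \eqref{Hm1} and \eqref{select},
\[
\E\big[|(\rho_ju_s)Z_{s,t}(g)-Z_{s,t}(f,g)|^2\mid\F_s\big]
\leq C\|\rho_ju_s-f\|_{-1}^2\leq Cj^{-2}.
\]
This proves \eqref{formula}.

Apply \eqref{formula} on the intervals $[a,b]\subset[s,t]$ with $a>0$. It shows
that $Z_{a,b}$ is measurable with respect to the left side of \eqref{sigma}. The
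case $a=0$ follows from the continuity in (P1). The opposite inclusion follows
from $u_\tau=u_sZ_{s,\tau}$.
\end{proof}

\begin{corollary}\label{cor}
Let $Z'$ be a family of random nonnegative Radon measures with the properties
{\rm(P1)--(P3)}. Suppose that, for one $\varphi$ as in Assumption A, the processes
$(\varphi Z'_{0,t})_{t>0}$ and $(\varphi Z_{0,t})_{t>0}$ have the same law. Then
$(Z'_{s,t})_{0\leq s<t}$ has the law of the stochastic heat flow $Z$.
\end{corollary}

\begin{proof}
Property (P4) was used only for Lemma \ref{lem:third}, which is a statement about
the law of $u_t$. So \eqref{formula} holds for $Z'$ as well. For $s>0$ it
expresses both flows by the same measurable functions of the respective
solutions. The case $s=0$ follows by continuity.
\end{proof}

\section{Measurements in a subdomain}

We now observe $u$ only on $[s,t]\times D$, where $D\subset\R^2$ is open and
$0<s<t$. The variable $Z_{s,t}(f,g)$ includes polymers which leave $D$, so the
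natural object to recover is the flow killed outside $D$.

\subsection{The direct problem}

Let $F$ be compact and $\mu\in\M_s$. Take $N=2^k$ and $\chi_n=\one_F$, and run
the recursion \eqref{v} from $v^0=\one_F\mu$. Denote the result $v^N$ by
$\mu Z^{F,k}$. If $\mu\geq0$, then \eqref{flow} and positivity show that these
measures decrease in $k$ and increase in $F$. We may therefore define
\[
\mu Z^F=\lim_{k\to\infty}\mu Z^{F,k},\qquad
\mu Z^D_{s,t}=\lim_{F\uparrow D}\mu Z^F,
\]
where $F$ runs through increasing compact subsets of $D$ whose interiors cover
$D$.

Let $X$ be a Brownian motion, with law $\mathbf P_x$ and expectation
$\mathbf E_x$ when $X_s=x$. Let $A_k$ be the event that $X_{t_n}\in F$ for
$0\leq n\leq2^k$. Since $F$ is closed, $A_k$ decreases to the event $A$ that $X$
stays in $F$ during $[s,t]$. By \eqref{m1}, for $\mu\geq0$,
\begin{equation}\label{killed}
\E[\mu Z^{F,k}(g)\mid\F_s]=\int\mathbf E_x[g(X_t);A_k]\,\mu(\dd x),
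\end{equation}
and the same formula holds for $Z^F$ with $A$ in place of $A_k$. Thus the mean of
$Z^D_{s,t}$ is the Dirichlet heat kernel of $D$.

\begin{lemma}\label{lem:killed}
Let $F_0$ be a compact subset of the interior of $F$, and let
$0\leq g\in C_c(\R^2)$. There are numbers $\eta_k\to0$ such that every nonnegative
$\mu\in\M_s$ supported in $F_0$ satisfies
\[
\E\big[|\mu Z^{F,k}(g)-\mu Z^F(g)|\mid\F_s\big]\leq\eta_k\,\mu(F_0).
\]
\end{lemma}

\begin{proof}
The difference is nonnegative. By \eqref{killed}, it suffices to show that
$\mathbf P_x(A_k\setminus A)\to0$ uniformly on $F_0$. Fix a dyadic point
$\sigma\in(s,t)$ of the interval. For large $k$, let $\pi_k(z)$ be the
probability that a Brownian motion with $X_\sigma=z$ lies in $F$ at all times
$t_n\geq\sigma$, but not throughout $[\sigma,t]$. Then $\pi_k\leq\one_F$ and
$\pi_k\downarrow0$. By the Markov property,
\[
\mathbf P_x(A_k\setminus A)\leq\mathbf P_x(X\text{ leaves }F\text{ during }
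[s,\sigma])+\frac{\|\pi_k\|_{L^1}}{2\pi(\sigma-s)}.
\]
Let $k\to\infty$ and then $\sigma\downarrow s$. The first term tends to zero
uniformly on $F_0$.
\end{proof}

\subsection{The inverse problem}

Let $\mathcal G=\sigma(\one_Du_\tau:s\leq\tau\leq t)$. With $\chi_n=\one_F$ and
$F\subset D$, the recursion \eqref{scheme} uses unobserved data only through its
denominator. The next lemma removes this dependence.

\begin{lemma}\label{lem:local}
Let $F\subset D$ be compact. Let $\rho,g\in C_c(\R^2)$ be nonnegative, with $\rho$
supported in $F$. For $N=2^k$ define
\[
\hat r_0=\rho,\qquad
\hat r_{n+1}=\one_F\frac{P_h(\hat r_nu^n)}{P_h(\one_Du^n)}.
\]
Then $u_t(\hat r_Ng)\to(\rho u_s)Z^F(g)$ in $L^1$ as $k\to\infty$. In particular,
the limit is $\mathcal G$-measurable.
\end{lemma}

\begin{proof}
Let $r_n$ be given by \eqref{scheme} with $\chi_n=\one_F$. By Lemma
\ref{lem:ratio} and monotone convergence, $u_t(r_Ng)\to(\rho u_s)Z^F(g)$ in
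$L^1$.

By induction, $0\leq r_n\leq\hat r_n\leq\|\rho\|_\infty\one_F$. Put
$\gamma_n=\E u^n(\hat r_n-r_n)$. By \eqref{m1},
\begin{align*}
\gamma_{n+1}&=\E\int(\hat r_{n+1}-r_{n+1})P_hu^n\,\dd y\\
&=\E\int_FP_h\big((\hat r_n-r_n)u^n\big)\dd y
+\E\int\hat r_{n+1}\,P_h(\one_{D^c}u^n)\,\dd y\\
&\leq\gamma_n+\|\rho\|_\infty\|\varphi\|_\infty\int_FP_h\one_{D^c}\,\dd y.
\end{align*}
The last integral is $O(e^{-c/h})$ for some $c>0$, because $F$ has positive
distance from $D^c$. Hence $\gamma_N\lesssim Ne^{-c/h}\to0$, which proves the
convergence. Each $u_t(\hat r_Ng)$ is $\mathcal G$-measurable.
\end{proof}

\begin{theorem}\label{thm:local}
Let $\vartheta\in\R$, and let $u$ satisfy Assumption A. Let $D\subset\R^2$ be open
and $0<s<t$. For all nonnegative $f,g\in C_c(D)$, the variable $fZ^D_{s,t}(g)$ is
almost surely determined by the restriction of $u$ to $[s,t]\times D$. It is an
iterated limit in probability of functions of this restriction which involve
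neither $\vartheta$ nor $\varphi$.
\end{theorem}

\begin{proof}
Choose the neighborhood $F_0$ of the support of $f$ inside $D$. Let $F\subset D$
be a compact set which contains $F_0$ in its interior. Take $\rho_j$ from
\eqref{select} and put $\mu_j=\rho_ju_s$. The choice of $\rho_j$ is
$\mathcal G$-measurable. By Lemma \ref{lem:local}, so is $\mu_jZ^F(g)$.

We claim that $\mu_jZ^F(g)\to fZ^F(g)$ in $L^1$. Pairing $\mu_j-f$ with a smooth
cutoff equal to one on $F_0$ shows that $\mu_j(F_0)\leq C$, where $C$ is
deterministic and independent of $j$. Fix $k$, and let $\widetilde H_1$ be given
by \eqref{H} with $N=2^k$ and $\chi_n=\one_F$. Repeated use of \eqref{m2},
followed by \eqref{Hm1}, gives
\[
\E\big[|(\mu_j-f)Z^{F,k}(g)|^2\mid\F_s\big]
=\langle(\mu_j-f)^{\otimes2},Q_h\widetilde H_1\rangle\leq C_k\,j^{-2}.
\]
Applying Lemma \ref{lem:killed} to $\mu_j$ and to $f$, we obtain
\[
\E|\mu_jZ^F(g)-fZ^F(g)|\leq C\eta_k+C_k^{1/2}j^{-1}.
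\]
The claim follows on letting $j\to\infty$ and then $k\to\infty$.

Thus $fZ^F(g)$ is $\mathcal G$-measurable, and we conclude by letting
$F\uparrow D$. Neither the selection \eqref{select} nor the recursion in Lemma
\ref{lem:local} involves $\vartheta$ or $\varphi$.
\end{proof}

\section{Conclusion}

One solution of the critical two-dimensional stochastic heat flow determines the
flow, both in the whole plane and locally in space and time. In this respect the
black noise behaves like the white noise of the one-dimensional equation, with
\eqref{formula} taking the place of division by the solution. Apart from the flow
structure, the proof uses only the first two moments and a rough bound on the
third.

Two questions are left open. The first is the optimal accuracy of reconstruction
from data sampled at time step $h$. Lemma \ref{lem:ratio} gives a polynomial rate
for reweighted solutions, but we have not obtained a rate for the full formula
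\eqref{formula}. The second is whether the single kernel $Z_{0,t}(\dd x,\dd y)$,
at one fixed time $t$, determines the flow at intermediate times. Our recursion
needs observations at a dense set of times and does not apply to that problem.

\end{document}
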